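# A SHARP CRITERION FOR A STABILITY LIMIT IN MODE-I FRACTURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a process zone forces a running mode-I crack to become unstable below the Rayleigh speed $v_R$. Part of the fracture energy is spent at a sharp tip obeying local symmetry, and the rest is spent against softening tractions behind it. We obtain the dispersion relation for the crack path at all wavelengths. If the tip's share of the energy is positive and less than an explicit constant, which exceeds one tenth for every nonnegative Poisson ratio, then every softening law has a critical speed $0<v_c<v_R$ at which exponential instability sets in with a finite wavelength. The constant is best possible. When the tip's share is small and the traction profile is smooth, $v_c$ varies as the one-eighth power of that share, with an explicit prefactor. The instability near $v_R$ survives a finite shear stiffness of the zone.

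## I. Introduction and Summary of Results

Fast cracks in thin brittle sheets begin to oscillate before they reach the Rayleigh speed, and the wavelength does not depend on the size of the specimen [1]. An explanation requires a material length. It should also be insensitive to the poorly known forces that act on that length scale. Here we prove such a result for a large class of process zones and find the exact boundary of that class.

Ching and Langer [2] calculated the long-wavelength response of a running crack to a periodic shear stress. They found that a coefficient $\mathcal D_Y(v)$ vanishes near $0.8\,v_R$ and proposed this as a stability limit, although they obtained neither a divergent response nor a preferred wavelength. Their Wiener-Hopf factorization omits the Rayleigh zero of the kernel. In later work [3,4] the corresponding coefficient is reported to be positive at all speeds, and Section VI includes a proof of this.

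Ching, Langer and Nakanishi [3] added cohesive shear forces and reported instability at every nonzero speed. They emphasized that the tangential stress at a moving tip exceeds the opening stress. Langer and Lobkovsky [4] then found that model to be ill posed. They obtained a Hopf bifurcation in one dissipative variant, but cautioned that they had no reason to think it representative.

A second line of work keeps the singular tip and uses the perturbation formulas of Willis and Movchan [5]. It has produced oscillatory modes whose wavelengths are set by the loading or the specimen [6,7]. Bouchbinder [8] obtained an intrinsic wavelength from a postulated tip equation containing the nonlinear elastic length. Phase-field simulations reproduce the observed oscillation [9]. They also show that it persists without elastic nonlinearity, with a wavelength set by the dissipation length [10]. We know of no earlier proof of a nonzero stability limit for a general class of process zones.

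We use the standard bridged-crack model [11]. A semi-infinite crack runs at speed $v$ through an isotropic solid, under a remote stress-intensity factor $K$ and a crack-parallel stress $T$. We take $T\le0$, which excludes the static instability of Cotterell and Rice [12]. By a *process zone* we mean a tensile traction $\sigma(r)$, acting at distance $r$ behind the tip, that is bounded, nonincreasing, not identically zero, and zero for $r>\ell$. It reduces the stress-intensity factor at the tip to $K_{\rm tip}=\alpha K$. The share of the fracture energy spent at the tip is

$$\Gamma_{\rm tip}/\Gamma=\alpha^2. \tag{1.1}$$

For a rate-independent material, $\alpha$ and the shape of $\sigma$ do not depend on $v$. The tip follows the path on which $K_{II}=0$ [13]. The case $\alpha=0$ is the cohesive model of Ref. [2] without its surface viscosity.

A small deflection $Y(x)\propto e^{\lambda x}$ produces

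$$K_{II}=K\,D(\lambda\ell,v)\,Y'(x_{\rm tip}). \tag{1.2}$$

A *growing mode* is a zero of $D$ with $\operatorname{Re}\lambda>0$. All our results concern this linearized problem. Speeds are measured in units of the shear-wave speed. The longitudinal speed is $\sqrt\kappa$, and we assume $2\le\kappa<\infty$, so that the Poisson ratio is nonnegative.

**Result 1.** *The constant $\alpha_*(\kappa)$ defined in (6.4) satisfies $0.32<\alpha_*<1$ and has the following properties for each fixed $T\le0$.*

*(a) If $0<\alpha<\alpha_*$, every process zone has a growing mode at all speeds sufficiently close to $v_R$. The infimum $v_c$ of the unstable speeds satisfies $0<v_c<v_R$. At $v_c$ there is no growing mode, and there is a neutral pair $\lambda=\pm im_c$ with $0<m_c<\infty$.*

*(b) If $\alpha_*<\alpha<1$, there is a process zone for which $D$ has no zero with $\operatorname{Re}\lambda\ge0$ at any $v<v_R$.*

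In particular, a stability limit exists whenever $0<\Gamma_{\rm tip}\le\Gamma/10$. For a weak tip we can locate it. In the next statement, $f_0$ and $f_1$ are shape constants defined in Section III.

**Result 2.** *Let $T=0$. Fix the shape of a process zone with $\sigma\in C^2[0,\ell]$ and $\sigma(\ell)=0$, and put*

$$v_\alpha=\left[\frac{2\kappa(\kappa-1)}{\kappa^2+1}\,\frac{\sqrt{f_0}}{f_1}\right]^{1/2}\alpha^{1/4}. \tag{1.3}$$

*For each $\delta>0$ and all sufficiently small $\alpha>0$, there is no growing mode for $v\le(1-\delta)v_\alpha$, and there is one for every $v\in[(1+\delta)v_\alpha,v_R)$. Moreover $m_c\ell\sim2f_0/\alpha$ as $\alpha\to0$.*

**Result 3.** *The growing mode near $v_R$ in Result 1(a) persists if the zone also resists sliding, with any stiffness obeying (8.1). This includes the central-force law of Refs. [3,4].*

The mechanism behind Result 1 is a Doppler shift. A Rayleigh wave that overtakes the tip probes the crack on a scale shorter than $1/\lambda$ by the factor $1-v/v_R$. Near $v_R$ this wave therefore senses $K_{\rm tip}$, while the other contributions to $K_{II}$ still sense $K$. The Rayleigh contribution restores the straight path and the sum of the others opposes it. Sufficient shielding of the tip reverses the sign of the total.

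Sections II–V derive $D$, and Section VI evaluates $\alpha_*$. Sections VII and VIII prove the three results.

## II. Definitions and Basic Equations

Set the shear modulus and the density equal to one. For a phase speed $c$, define

$$a=\sqrt{1-c^2/\kappa},\qquad b=\sqrt{1-c^2},\qquad n=2-c^2, \tag{2.1}$$

$$g=\frac{4ab-n^2}{bc^2},\qquad e=\frac{n-2ab}{bc^2},\qquad F=\frac ba\,g. \tag{2.2}$$

When no argument is shown, these functions are evaluated at $c=v$. Both $g$ and $F$ are positive below $v_R$ and vanish at $v_R$.

Let $X=x-x_{\rm tip}$, so that the crack occupies $r=-X>0$. Transforms are $\hat u(z)=\int u\,e^{-zX}dX$, initially for imaginary $z$. A *plus* function is the transform of something supported in $X\ge0$, and a *minus* function of something supported in $X\le0$. We write $\langle z\rangle=\sqrt z\sqrt{-z}$, which equals $|z|$ on the imaginary axis.

Consider fields equal to $e^{\lambda x_{\rm tip}}$ times a function of $(X,y)$. Put

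$$w=z-\lambda,\quad q_l^2=\frac{v^2w^2}{\kappa}-z^2,\quad q_t^2=v^2w^2-z^2,\quad N=v^2w^2-2z^2. \tag{2.3}$$

In $y>0$ the elastic potentials have transforms $\phi\,e^{-q_ly}$ and $\psi\,e^{-q_ty}$, with the decaying or outgoing branches. At $y=0^+$,

$$\begin{gathered}
\hat u_x=z\phi-q_t\psi,\qquad \hat u_y=-q_l\phi-z\psi,\\
\hat\sigma_{yy}=N\phi+2zq_t\psi,\qquad \hat\sigma_{xy}=-2zq_l\phi+N\psi,\\
\hat\sigma_{xx}-\hat\sigma_{yy}=2(z^2-q_l^2)\phi-4zq_t\psi .
\end{gathered} \tag{2.4}$$

Eliminating the potentials gives $\hat\sigma_{xy}=-G\hat u_x+H\hat\sigma_{yy}$, where

$$G=\frac{N^2+4z^2q_lq_t}{v^2w^2q_t},\qquad H=\frac{z(N-2q_lq_t)}{v^2w^2q_t}. \tag{2.5}$$

We shall use the classical factorization of the Rayleigh function [14]:

$$(1-2\xi^2)^2+4\xi^2\sqrt{\kappa^{-1}-\xi^2}\sqrt{1-\xi^2}=2(1-\kappa^{-1})(v_R^{-2}-\xi^2)\,S(\xi)S(-\xi), \tag{2.6}$$

$$S(\xi)=\exp\left[-\frac1\pi\int_{1/\sqrt\kappa}^1\frac{\varphi(\eta)\,d\eta}{\eta-\xi}\right],\qquad
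\tan\varphi=\frac{4\eta^2\sqrt{\eta^2-\kappa^{-1}}\sqrt{1-\eta^2}}{(2\eta^2-1)^2},$$

with $0\le\varphi\le\pi/2$. The Doppler factors for waves running with and against the crack are

$$t_j=\frac{c_j}{c_j-v},\qquad \bar t_j=\frac{c_j}{c_j+v},\qquad (c_l,c_t,c_R)=(\sqrt\kappa,1,v_R). \tag{2.7}$$

For $v>0$ they satisfy $\bar t_R<\bar t_t<\bar t_l<1<t_l<t_t<t_R$.

Setting $\xi=1/v$ in (2.6) gives

$$bg=2(1-\kappa^{-1})(1-v^2/v_R^2)\,S(1/v)S(-1/v).$$

Hence $gt_R$ and $Ft_R$ extend to positive continuous functions on $[0,v_R]$. Since $S(1/v)S(-1/v)\ge1$ and $t_t=(1+v)/b^2$, we also have

$$t_t/t_R\le g/b. \tag{2.8}$$

## III. Zeroth-Order Calculations

For the straight crack, let $U$ be the half opening and $\sigma$ the normal stress on $y=0$. Put $\lambda=0$ and $\sigma_{xy}=0$ in (2.4). Then $\phi=n\hat U/(av^2\langle z\rangle)$ and $\psi=-2\hat U/(v^2z)$, so that $\hat\sigma=-F\langle z\rangle\hat U$. After adding the uniform stress $T$, we have on $y=0^+$

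$$\sigma_{xx}-\sigma=\frac{A_0}F\sigma+T,\quad \partial_y\sigma_{xy}=-\frac{A_1}F\sigma',\quad \partial_y\sigma_{yy}=v^2U'',\quad \partial_yu_x=-U'. \tag{3.1}$$

Here primes denote $X$-derivatives, and

$$A_0=\frac{2n(a+a^{-1})-8b}{v^2},\qquad A_1=\frac{2n(a-b)}{v^2}=g+v^2e. \tag{3.2}$$

Because $n>2b$, we have $A_0>0$ for $v>0$. As $v\to0$,

$$\frac{A_1}F\to1,\qquad \frac{A_0}F\sim\frac{\kappa^2+1}{2\kappa(\kappa-1)}\,v^2. \tag{3.3}$$

Dividing $\hat\sigma=-F\langle z\rangle\hat U$ by $\sqrt z$ and taking the minus part gives

$$\hat U(z)=\frac{\mathcal K(-z)}{\sqrt2\,F\,(-z)^{3/2}},\qquad \mathcal K(s)=K_{\rm tip}+\int_0^\ell e^{-sr}Q(r)\,dr, \tag{3.4}$$

$$Q(r)=\sqrt{\frac2\pi}\int_{(r,\ell]}\frac{-d\sigma(r')}{\sqrt{r'-r}}\ \ge0. \tag{3.5}$$

The condition $\mathcal K(0)=K$ is the usual shielding relation $K-K_{\rm tip}=\sqrt{2/\pi}\int_0^\ell\sigma r^{-1/2}dr$. We may therefore write

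$$\mathcal K(s)=K\left[\alpha+(1-\alpha)\tilde f(s\ell)\right], \tag{3.6}$$

where $\tilde f$ is the Laplace transform of the probability density $f(\rho)\propto Q(\ell\rho)$ on $[0,1]$. In the closed right half plane, $\tilde f$ is continuous, is bounded by $\tilde f(0)=1$, and tends to zero at infinity.

The shape constants are

$$f_0=f(0),\qquad f_1=\frac1{\sqrt\pi}\int_0^1\frac{f(\rho)}{\sqrt\rho}\,d\rho .$$

Under the hypotheses of Result 2, $f$ is absolutely continuous and $f(1)=0$. Then $\zeta\tilde f(\zeta)$ is bounded in the closed right half plane and tends to $f_0>0$ at infinity.

Inverting (3.4), we obtain

$$U(r)=\frac1F\sqrt{\frac2\pi}\left[K_{\rm tip}\sqrt r+\int_0^r\sqrt{r-r'}\,Q(r')\,dr'\right]. \tag{3.7}$$

This is strictly increasing, so every process zone corresponds to a softening law $\sigma(U)$. The energy balances are $K_{\rm tip}^2=2F\Gamma_{\rm tip}$ and $K^2=2F\Gamma$. Measuring $r$ in units of $F$ removes $v$ from these relations and from (3.5) and (3.7). Thus, for a fixed law and fixed $\Gamma_{\rm tip}$, we have $\ell\propto F$, while $\alpha$, $f$ and

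$$\theta=-\sqrt{2\ell}\,T/K\ \ge0 \tag{3.8}$$

are independent of the speed.

## IV. First-Order Calculations: The Wiener-Hopf Equation

Take $Y=e^{\lambda x}$, with $\lambda$ imaginary to begin with. By reflection symmetry, the speed and the normal cohesive traction do not change at first order.

Let $\tau$ be the shear traction on the curve $y=Y(x)$, and let $V$ be half the sliding displacement across it. Expanding about $y=0$ with the help of (3.1) gives

$$\begin{aligned}
V&=u_x^{(1)}-YU'+Y'U,\\
0&=\sigma_{yy}^{(1)}+v^2YU'',\\
\tau&=\sigma_{xy}^{(1)}-(A_1Y\sigma'+A_0Y'\sigma)/F-TY' .
\end{aligned} \tag{4.1}$$

The middle equation expresses continuity of the normal traction. Derivatives at the tip are taken in the sense of distributions. Ahead of the tip $V=0$, and behind it $\tau$ is prescribed. Near the tip we require the usual behavior $\tau=O(X^{-1/2})$ and $V=O(r^{1/2})$.

Combining (4.1) with (2.5), we find

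$$\hat\tau+T\widehat{Y'}=-G\hat V+L\,\hat U(w), \tag{4.2}$$

$$L=-(w-\lambda)G-v^2w^2H+\langle w\rangle(A_1w+A_0\lambda).$$

Apart from units and the direction of motion, this is Eq. (4.6) of Ref. [2].

We need the behavior of $L$ at large $z$. Put $\varepsilon=-\lambda/w$ and $c=vw/z=v/(1-\varepsilon)$. Then $G=\langle z\rangle g(c)$ and $H=\langle z\rangle e(c)/z$, so that

$$L=w\langle w\rangle\,l(\varepsilon),\qquad l=A_1-A_0\varepsilon-(1-\varepsilon^2)g(c)-v^2e(c). \tag{4.3}$$

With $u=1-\varepsilon$, the last two terms of $l$ add up to

$$\frac2{v^2}\left[u(2\varepsilon^2-n)\sqrt{u^2-v^2/\kappa}+\frac{(2u^2-v^2)(u-v^2-u\varepsilon^2)}{\sqrt{u^2-v^2}}\right].$$

Now use the expansions

$$u\sqrt{u^2-v^2/\kappa}=a-(a+a^{-1})\varepsilon+\tfrac12(3a^{-1}-a^{-3})\varepsilon^2+\dots,$$

$$\frac{u-v^2}{\sqrt{u^2-v^2}}=b+\frac{v^2\varepsilon^2}{2b^3}+\dots$$

The constant and linear terms of $l$ cancel, leaving

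$$l=\Lambda\varepsilon^2+O(\varepsilon^3),\qquad
\Lambda=\frac n{b^3}+\frac2{v^2}\left[2a+2b-\frac nb-\frac n2\left(\frac3a-\frac1{a^3}\right)\right]. \tag{4.4}$$

The remainder is uniform for $v$ near $v_R$.

To factorize $G$, introduce

$$t=-w/\lambda,\qquad \xi=\frac z{vw}=\frac{1-1/t}{v}.$$

Equation (2.6) gives $G=G_+G_-$, with

$$G_+=\sqrt\lambda\,\frac{t_R-t}{\sqrt{t_t-t}}\,\frac{S(\xi)}{S(1/v)},\qquad
G_-=g\sqrt\lambda\,\frac{t-\bar t_R}{\sqrt{t-\bar t_t}}\,\frac{S(-\xi)}{S(-1/v)}. \tag{4.5}$$

At infinity $G_+\sim\sqrt z$ and $G_-\sim g\sqrt{-z}$. Up to a constant, the factor in Eq. (6.10) of Ref. [2] is $G_+$ with $t_R$ replaced by $t_t$. This is the omission mentioned in Section I.

Whenever $G_+$ appears in an integral over $t$, or in a density with respect to $t$, we set $\lambda=1$. A change of variable gives

$$\frac{S(\xi)}{S(1/v)}=\exp\left[-\frac1\pi\int_{t_l}^{t_t}\frac{\varphi\,dt'}{t'-t}\right],\qquad
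\frac{S(-\xi)}{S(-1/v)}=\exp\left[-\frac1\pi\int_{\bar t_t}^{\bar t_l}\frac{\varphi\,dt'}{t-t'}\right], \tag{4.6}$$

where $\varphi$ is evaluated at $|1-1/t'|/v$. Since $\varphi\le\pi/2$, it follows that for $\lambda=1$

$$0<\frac1{G_+}\le\frac{t_t}{t_R\sqrt{t_l-t}}\qquad(0\le t<t_l). \tag{4.7}$$

## V. First-Order Calculations: The Shear Singularity at the Tip

Dividing (4.2) by $G_+$ turns its last term into $J\,\mathcal K(-w)/\sqrt2$. Here $J=J_G+J_H+J_A$ depends on $z$ and $\lambda$ only through $t$, and

$$J_G=\frac{(\lambda-w)G_-}{F(-w)^{3/2}},\qquad
J_H=-\frac{v^2\sqrt{-w}\,H}{FG_+},\qquad
J_A=-\frac{A_1w+A_0\lambda}{F\sqrt w\,G_+}. \tag{5.1}$$

In each term the square roots change sign in pairs at large real $t$, so each term is analytic at infinity. By (4.4), their sum is $O(t^{-2})$.

The term $J_A$ is a plus function, singular on $[0,t_t]$ and at $t_R$. The term $J_G$ is a minus function, singular on $[0,\bar t_l]$. The term $J_H$ has singularities of minus type on $[0,\bar t_l]$, and of plus type on $[t_l,t_t]$ and at $t_R$. Applying Cauchy's formula to each term gives

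$$J=J_-+\int\frac{d\nu(t')}{t'-t}. \tag{5.2}$$

The function $J_-$ collects the singularities of minus type and vanishes at infinity. The real measure $\nu$ collects the others and depends only on $v$ and $\kappa$.

Both $J_-\mathcal K(-w)$ and $[\mathcal K(-w)-\mathcal K(\lambda t')]/(w+\lambda t')$ are minus functions. The plus part of $J\mathcal K$ is therefore

$$[J\mathcal K]_+=\lambda\int\frac{\mathcal K(\lambda t')\,d\nu(t')}{w+\lambda t'}. \tag{5.3}$$

Suppose first that $T=0$ and the faces are free of shear. The tip conditions and Liouville's theorem give

$$\sqrt2\,\hat\tau/G_+=[J\mathcal K]_+,\qquad \sqrt2\,G_-\hat V=J\mathcal K-[J\mathcal K]_+. \tag{5.4}$$

Since $\hat\tau\sim K_{II}/\sqrt{2z}$, we obtain $K_{II}=\lambda\int\mathcal K(\lambda t)\,d\nu(t)$.

Next let $W_+(r)$ and $W_-(r)$ have Laplace transforms $1/G_+(s)$ and $1/G_-(-s)$. The same splitting shows that a shear traction $\tau_b(r)$ on the faces adds

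$$\begin{aligned}
\delta K_{II}&=-\sqrt2\int_0^\infty W_+\tau_b\,dr,\\
\delta V(r)&=-\int_0^rdr'\,W_-(r-r')\int_0^\infty dy\,W_+(y)\,\tau_b(r'+y).
\end{aligned} \tag{5.5}$$

By (4.2), the stress $T$ acts as $\tau_b=T\lambda e^{-\lambda r}$. With $\zeta=\lambda\ell$, the dispersion function is thus

$$D(\zeta,v)=\alpha C+(1-\alpha)\int\tilde f(\zeta t)\,d\nu(t)+\frac{\theta}{\gamma\sqrt\zeta}, \tag{5.6}$$

$$C=\int d\nu,\qquad \gamma=\frac{t_R}{\sqrt{t_t}\,S(1/v)}.$$

No long-wavelength approximation has been made. The fields on the crack depend causally on the path, so these formulas extend analytically to $\operatorname{Re}\lambda>0$.

We now describe $\nu$. It has the form $\nu_0+\nu_R\delta_{t_R}$, where $\nu_0$ has a density on $(0,t_t)$. On $(0,t_l)$ only $J_A$ contributes:

$$d\nu_0=\frac{A_1t-A_0}{\pi F\sqrt t\,G_+}\,dt. \tag{5.7}$$

By (4.7), this density is at most a constant times $[t(t_l-t)]^{-1/2}$ in modulus, uniformly in $v$.

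On $(t_l,t_t)$ we use the variable $\xi\in(\kappa^{-1/2},1)$. There $dt=vt^2d\xi$, the product $H\sqrt{1-\xi}$ is a bounded function of $\xi$ alone, and

$$\frac1{G_+}=\frac{S(1/v)}{t_R}\sqrt{\frac{t_t}{vt}}\;\frac{\sqrt{1-\xi}}{(v_R^{-1}-\xi)\,S(\xi)} .$$

The boundary values of $1/S$ are integrable. Indeed they are bounded for $\kappa>2$ and have one inverse-square-root endpoint singularity for $\kappa=2$. The density of $\nu_0$ with respect to $\xi$ is therefore $\sqrt v/(Ft_R)$ times a finite sum of fixed integrable functions, with coefficients continuous in $(v,\xi)$.

Finally, (4.3) gives the residue at the Rayleigh pole:

$$\nu_R=\frac{\sqrt{t_R(t_R-t_t)}}{F}\;l(1/t_R)\;\frac{S(1/v)}{S(1/v_R)}, \tag{5.8}$$

where $l(1/t_R)=A_1-A_0/t_R-v^2e(v_R)$.

Three properties follow from these formulas.

1. The measure $\nu_0$ is continuous in total variation for $v\in[0,v_R]$. Its support and $\int|\ln t|\,d|\nu_0|$ are uniformly bounded.
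2. The weight $\nu_R$ is continuous on $[0,v_R]$. It is $O(\sqrt v)$ at small $v$, and by (4.4) it tends to $\Lambda/(Ft_R)$ at $v_R$.
3. At $v=0$, $d\nu=\pi^{-1}\sqrt{t/(1-t)}\,dt$ on $(0,1)$.

In particular $C(0)=1/2$. At $v=0$ and without a process zone, (5.6) reduces to the Cotterell-Rice formula $K_{II}=\lambda K/2-T\sqrt{2\lambda}$.

## VI. Evaluation of $C$ and $\alpha_*$

Since $J=O(t^{-2})$, Eq. (5.2) implies $J_-\sim C/t$. We can therefore compute $C$ from the $1/t$ coefficient of $J_G$ and the jump of $J_H$ across $[0,\bar t_l]$. Using (4.5) and (4.6), we find

$$FC=gB+\frac{v^2}\pi\int_0^{\bar t_l}\frac{h(c)\sqrt t}{G_+}\,dt,\qquad
B=1-\bar t_R+\frac{\bar t_t}2-\frac1\pi\int_{\bar t_t}^{\bar t_l}\varphi\,dt. \tag{6.1}$$

In the first integral $c=vt/(1-t)$, and $h=\operatorname{Im}H(t+i0)$ is

$$h(c)=e(c)\quad(c<1),\qquad h(c)=-2a(c)/c^2\quad(1<c<\sqrt\kappa).$$

From (4.7) and $t_l-t\ge t_l(1-t)$ we get

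$$\frac{\sqrt t\,dt}{G_+}\le\frac{t_t}{t_R\sqrt{t_l}}\;\frac{\sqrt{cv}\,dc}{(c+v)^2}. \tag{6.2}$$

It is convenient to describe the material by $y=1-v_R^2$. The Rayleigh equation becomes $16/\kappa=y^2+5y+11-1/y$, whose right side increases with $y$. For $\kappa\ge2$ this gives

$$0.087<y<0.237,\qquad v_R>0.873,\qquad b>0.29\ \text{ on }[0,v_R].$$

We first bound $C$ from below. Since $\varphi\le\pi/2$, we have $B\ge1-\bar t_R+\bar t_t-\bar t_l/2\ge1/2$. Also $v^{5/2}/(c+v)^2\le1/(c+1)^2\le1/(4c)$. By (6.2) and (2.8), the negative part of the integral term in (6.1) is at most

$$\frac{t_t}{2\pi t_R}\int_1^\infty c^{-5/2}dc\le\frac g{3\pi b}.$$

Consequently

$$C\ge\frac ab\left(\frac12-\frac1{3\pi b}\right)>\frac18\qquad(0\le v\le v_R). \tag{6.3}$$

The long-wavelength coefficient $\mathcal D_Y$ of Ref. [2], evaluated with the complete factor (4.5), is a positive multiple of $C$. It has no zero.

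The constant in Result 1 is

$$\alpha_*=1-\lim_{v\to v_R}\frac C{\nu_R}=1-\frac{Ft_RC}{\Lambda}\bigg|_{v=v_R}. \tag{6.4}$$

Equations (4.4) and (6.1) express it by quadratures. For the rest of this section we set $v=v_R$, so that $b^2=y$, $n=1+y$ and $4ab=n^2$. Three estimates are needed.

First, $3/a-1/a^3\le2$, so (4.4) gives

$$b^3\Lambda\ge n+\frac{2b^2}{v^2}\left(\frac{n^2}2-n+2b^2-nb\right)
=v^2\left[1+y-\frac{2by}{(1+b)^2}\right]\ge v^2\left(1+\frac y2\right). \tag{6.5}$$

Thus $\nu_R(v_R)>0$, and (6.3) implies $\alpha_*<1$.

Second, $gt_R\to-vg'(v)=(4/b)[a/b+b/(\kappa a)-n]$. Eliminating $a$ and $\kappa$, and using $\bar t_R=1/2$, we obtain

$$b^3gt_R=\frac{v^2(1+5y^2+2y^3)}{(1+y)^2},\qquad
B\le\frac34+\frac y{4(1+v)^2}\le\frac34+\frac y{14}. \tag{6.6}$$

Third, we bound the positive part of the integral term. At any phase speed below 1,

$$e=\frac1b\left[\frac1\kappa+\Big(1-\frac1\kappa\Big)\frac{a-b}{a+b}\right].$$

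Replacing $a$ by 1 increases this expression, so

$$\int_0^1e\,dc\le2-\frac\pi2+\frac{\pi-2}\kappa .$$

With $s=\kappa^{-1/2}$ it follows that

$$t_l^{-1/2}\int_0^1e\,dc\le(0.43+1.15s^2)\sqrt{1-0.873s}<0.623 .$$

For the last step, the middle expression is below $0.615$ when $s\le0.4$, and it increases on $[0.4,2^{-1/2}]$. We also have $\sqrt{cv}/(c+v)^2\le0.325/v$ and $t_t\le2/b^2$. By (6.2), the integral term therefore contributes at most $0.13\,v/b^2$ to $Ft_RC$.

Combining the three estimates,

$$(1-\alpha_*)\Big(1+\frac y2\Big)\le\Big(\frac34+\frac y{14}\Big)\frac{1+5y^2+2y^3}{(1+y)^2}+0.13\sqrt{\frac y{1-y}}. \tag{6.7}$$

The last term is concave for $y<1/4$. Its tangent at $y=0.1$ shows that it is at most $0.02+0.24y$. After multiplying by $(1+y)^2$, we see that $1-\alpha_*<0.68$ provided

$$0.09-1.348\,y+2.89\,y^2+1.8\,y^3<0 .$$

This polynomial is convex for $y>0$. It is below $-0.004$ at $y=0.087$ and below $-0.04$ at $y=0.237$. Hence $\alpha_*>0.32$ for every $\kappa\ge2$.

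## VII. Zeros of the Dispersion Function

Throughout this section $\operatorname{Re}\zeta\ge0$. By Section V, $D$ is jointly continuous in $\zeta\ne0$ and $v\in[0,v_R)$, and it is analytic for $\operatorname{Re}\zeta>0$.

The last term of (5.6) has nonnegative real part, so (6.3) gives $\operatorname{Re}D>0$ near $\zeta=0$. At infinity $D\to\alpha C$. Both statements hold uniformly on compact ranges of $v$ in $[0,v_R)$. For $\alpha>0$ and $v$ in such a range, the zeros therefore stay away from $0$ and $\infty$.

### A. Existence of the stability limit

Let $v\to v_R$ and choose $\zeta=t_R^{-1/2}$. Then $\zeta t\to0$ uniformly on the support of $\nu_0$, whereas $\zeta t_R\to\infty$. Also $\gamma\sqrt\zeta$ grows like $t_R^{3/4}$. Therefore

$$D(t_R^{-1/2},v)\ \longrightarrow\ \big[C-(1-\alpha)\nu_R\big]_{v_R}=\nu_R(v_R)\,(\alpha-\alpha_*). \tag{7.1}$$

The limit does not depend on the process zone or on $T$, and the convergence is uniform in $\alpha$. If $\alpha<\alpha_*$, then $D$ changes sign on the positive real axis for all $v$ close to $v_R$. This gives a growing mode.

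At $v=0$ we have instead

$$K_{II}=\tfrac12\lambda K_{\rm tip}+\sqrt{\frac2\pi}\int\frac{1-e^{-\lambda r}}{\sqrt r}\,[-d\sigma(r)]-T\sqrt{2\lambda}. \tag{7.2}$$

By linearity it suffices to verify this for a unit step in $\sigma$ at $r$. For such a step,

$$\mathcal K(s)-K_{\rm tip}=\sqrt2\sum_{j\ge0}\frac{(-s)^jr^{j+1/2}}{(j+\frac12)!},\qquad
\int t^jd\nu=\frac{(j+\frac12)!}{\sqrt\pi\,(j+1)!},$$

and summing the series gives (7.2).

Each term in (7.2) has nonnegative real part. If the sum vanished at some $\lambda\neq0$, we would need $T=0$ and $e^{-\lambda r}=1$ almost everywhere with respect to $d\sigma$. Only $\lambda K_{\rm tip}/2$ would remain. Thus there is no zero at $v=0$ when $\alpha>0$. There is also none when $\alpha=0$ and $\sigma$ is continuous.

Now let $0<\alpha<\alpha_*$, and let $v_c<v_R$ be the infimum of the unstable speeds. Take unstable speeds tending to $v_c$. A subsequence of their zeros converges to a finite, nonzero root of $D(\cdot,v_c)$. Hence $v_c>0$.

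No root at $v_c$ can have positive real part, because Hurwitz's theorem would then give growing modes below $v_c$. The limiting root is therefore imaginary, and its conjugate is also a root. This proves Result 1(a).

### B. Sharpness

Let $\alpha>\alpha_*$. We choose a zone whose shielding is spread over many length scales:

$$-d\sigma\propto r^{-3/2}dr\qquad\text{on }e^{-M}\ell<r<\ell,$$

with $M$ large. Then

$$\tilde f(\zeta)=\frac1M\int_0^M\tilde f_D(\zeta e^{-x})\,dx,\qquad
\tilde f_D(\zeta)=\int_0^1\frac{e^{-\zeta\rho}\,d\rho}{2\sqrt{1-\rho}}.$$

We have $\tilde f_D=1+O(|\zeta|)$ at the origin and $\tilde f_D=O(|\zeta|^{-1/2})$ at infinity. Hence, uniformly in $\zeta$,

$$\tilde f(\zeta)=\Phi(|\zeta|)+O(1/M),\qquad \Phi(x)=\min\{1,\max\{0,\,1-M^{-1}\ln x\}\}.$$

Put $y_1=\alpha+(1-\alpha)\Phi(|\zeta|)$ and $y_2=\alpha+(1-\alpha)\Phi(t_R|\zeta|)$, so that $\alpha\le y_2\le y_1\le1$. Since $|\Phi(tx)-\Phi(x)|\le|\ln t|/M$, properties 1 and 2 of Section V give

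$$\operatorname{Re}D\ge Cy_1-\nu_R(y_1-y_2)-O(1/M), \tag{7.3}$$

uniformly in $\zeta$ and in $v<v_R$.

Because $\alpha>\alpha_*$, there are $v_2<v_R$ and $\delta>0$ such that $\nu_R>0$ and $C-(1-\alpha)\nu_R\ge\delta$ for $v\ge v_2$. For these speeds we use $y_1-y_2\le(1-\alpha)y_1$ and obtain $\operatorname{Re}D\ge\alpha\delta-O(1/M)$.

For $v\le v_2$, $t_R$ is bounded, so $y_1-y_2=O(1/M)$ and $\operatorname{Re}D\ge\alpha/8-O(1/M)$. Taking $M$ large proves Result 1(b).

### C. The onset for a weak tip

Assume the hypotheses of Result 2. Define a measure $\omega$ on $(0,\infty)$ by

$$t\,d\omega=d\nu+\frac{A_0}{\pi F\gamma}\,\frac{dt}{\sqrt t}.$$

Since $G_+=\gamma+O(t)$, the added term cancels the singularity of (5.7) at the origin, and $\omega$ is finite. By (3.3) and the bounds of Section V, as $v\to0$ it tends in total variation to the probability measure $dt/(\pi\sqrt{t(1-t)})$.

Using $\int_0^\infty t^{-1/2}\tilde f(\zeta t)\,dt=\pi f_1/\sqrt\zeta$, we can rewrite (5.6) exactly as

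$$D=\alpha C+(1-\alpha)\left[-\frac{A_0f_1}{F\gamma\sqrt\zeta}+\frac{E(\zeta,v)}\zeta\right],\qquad
E=\int\zeta t\,\tilde f(\zeta t)\,d\omega. \tag{7.4}$$

At fixed $v$ the function $E$ is bounded. Moreover $E\to f_0$ when $v\to0$ and $|\zeta|\to\infty$, at any relative rate.

Consider any sequence with $\alpha\to0$ and $v/v_\alpha\to\beta<\infty$. Put $\zeta=2f_0Z/\alpha$. Equations (1.3), (3.3) and (7.4) give

$$\frac{2D}\alpha\longrightarrow1-\frac{\sqrt2\,\beta^2}{\sqrt Z}+\frac1Z, \tag{7.5}$$

locally uniformly for $Z\ne0$. The zeros of the limit solve a quadratic equation in $\sqrt Z$, and the relevant sector is $|\arg\sqrt Z|\le\pi/4$. There is no zero with $\operatorname{Re}Z\ge0$ when $\beta<1$. The zeros are $Z=\pm i$ when $\beta=1$, and they lie in $\operatorname{Re}Z>0$ when $\beta>1$. In the last case Hurwitz's theorem gives growing modes.

We must exclude zeros of $D$ on other scales. A bounded sequence of zeros $\zeta$ would accumulate at a zero for $v=\alpha=0$. This is impossible by (7.2) and $C(0)=1/2$. Hence $|\zeta|\to\infty$ along any sequence of zeros, and $E\to f_0$. The corresponding $Z^{-1/2}$ then satisfy quadratic equations whose coefficients converge to those in (7.5). They can accumulate only at its roots. So there are no growing modes when $\beta<1$, and the zeros approach $Z=\pm i$ when $\beta=1$.

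It remains to treat sequences with $v/v_\alpha\to\infty$. After passing to a subsequence there are three cases.

- If $v\to0$, take $\zeta=\zeta_0/v^4$ with $\zeta_0$ real and large. Since $\alpha/v^4\to0$, Eq. (7.4) shows that $D/v^4$ has a negative limit.
- If $v$ tends to a point of $(0,v_R)$, then $A_0>0$ there. By (7.4), $D$ has a negative limit at any sufficiently large fixed real $\zeta$.
- If $v\to v_R$, Eq. (7.1) gives a negative value.

In every case $D(0,v)=C>0$, so there is a positive real zero. This proves Result 2.

As an example, the linear profile $\sigma\propto1-r/\ell$ has $f=\frac32\sqrt{1-\rho}$, $f_0=3/2$ and $f_1=3\sqrt\pi/4$. For $\kappa=3$, Eq. (1.3) becomes $v_\alpha\approx1.05\,(\Gamma_{\rm tip}/\Gamma)^{1/8}$.

## VIII. Zones That Resist Sliding

Now let the zone exert a shear traction $\tau_b=k(r)V(r)$. We assume that $k$ is real, vanishes for $r>\ell$, and satisfies

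$$|k(r)|\le k_0F/\sqrt{\ell r} \tag{8.1}$$

with some constant $k_0$ independent of $v$. The constant may be arbitrarily large. Central forces have $k=\sigma/U$. They satisfy (8.1) when $\alpha>0$, because (3.7) gives $U\ge\sqrt{2/\pi}\,\alpha K\sqrt r/F$.

Choose the unit of length so that $\ell=1$. Take $v$ near $v_R$ and $\lambda$ real, with $t_R\lambda\ge1$. In this section $\lesssim$ denotes inequality up to a constant independent of $v$ and $\lambda$. Let $V_0$ be the sliding displacement when $k=0$. We claim that

$$\int_0^\infty|W_+|\,dr\lesssim(t_R\lambda)^{-1/2},\qquad
\int_0^r|W_-|\,dr'\lesssim\frac{\sqrt r}F,\qquad
|V_0(r)|\lesssim\frac{\lambda K\sqrt r}F. \tag{8.2}$$

We use one elementary fact three times. Suppose a function of $s/\lambda$ is analytic, including at infinity, outside a fixed compact interval of the negative axis, and is uniformly bounded on a loop around that interval. Integration around the loop shows that its inverse Laplace transform is its value at infinity times $\delta(r)$, plus a term $O(\lambda e^{-c_1\lambda r})$ with $c_1>0$. In particular, it is the transform of a measure of bounded total variation.

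For the first bound, put $s_j=\lambda(t_j-1)$. By (4.5), $1/G_+(s)$ is such a function times $\sqrt{s+s_t}/(s+s_R)$. The latter has inverse transform $e^{-s_tr}\sqrt\Delta\,W_0(\Delta r)$, where $\Delta=s_R-s_t$ and

$$W_0(r)=\frac1{\sqrt{\pi r}}-\int_0^r\frac{e^{-(r-r')}}{\sqrt{\pi r'}}\,dr'.$$

The function $W_0$ is $O(r^{-3/2})$ at infinity and so is integrable. Since $\Delta\sim t_R\lambda$, the first bound follows.

Similarly, $1/G_-(-s)$ is such a function times $g^{-1}[s+\lambda(1-\bar t_t)]^{-1/2}$. As $g\ge F$, this gives the second bound.

For the third, (5.2)–(5.4) give, when $T=0$,

$$\sqrt2\,G_-\hat V_0=J_-\mathcal K(-w)+\lambda\int\frac{\mathcal K(-w)-\mathcal K(\lambda t')}{w+\lambda t'}\,d\nu(t').$$

The elementary fact applies to $J_-$, because $G_-/F$ and $H/(FG_+)$ stay bounded on a loop around $[0,\bar t_l]$ as $v\to v_R$. The inverse transform of $J_-$ is thus $O(\lambda)$. The factor $\mathcal K(-w)$ is the transform of a measure of mass at most $K$. The difference quotient has inverse transform

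$$e^{-\lambda r}\int_r^1e^{-\lambda t'(r'-r)}Q(r')\,dr'\le K.$$

The whole right side therefore has inverse transform $O(\lambda K)$, and convolution with $W_-$ gives the bound. By (5.5) and the first two bounds, the contribution of $T$ obeys it as well. This establishes (8.2).

The shear traction solves the linear equation $\tau_b=kV_0+k\,\delta V[\tau_b]$, with $\delta V$ given by (5.5). By (8.1) and (8.2), the operator $\tau_b\mapsto k\,\delta V$ on bounded functions has norm $\lesssim(t_R\lambda)^{-1/2}$.

For all $\lambda\ge t_R^{-1/2}$, this norm is below $1/2$ once $v$ is close enough to $v_R$. There is then a unique bounded solution. It depends continuously on $\lambda$ and satisfies $|\tau_b|\lesssim\lambda K$. By (5.5), it changes the dispersion function by

$$|\delta D|\lesssim(t_R\lambda)^{-1/2}\le t_R^{-1/4}. \tag{8.3}$$

If $0<\alpha<\alpha_*$, then $D+\delta D$ is negative at $\lambda=t_R^{-1/2}$ by (7.1). It tends to $\alpha C>0$ as $\lambda\to\infty$. It therefore vanishes in between, which proves Result 3.

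## IX. Concluding Remarks

The long-wavelength coefficient $C$ never vanishes, so the stability limit cannot be found from the remote singular field alone. It appears when the process zone is resolved. The same measure $\nu$ controls the response for every zone, and its Rayleigh weight fixes the threshold $\alpha_*$.

This partly answers the concern of Ref. [4] about sensitivity to the model. Below $\alpha_*$, the instability near $v_R$ is independent of the softening law, the crack-parallel compression and the shear stiffness. The values of $v_c$ and $m_c$ do depend on the zone. In the weak-tip limit the onset wavelength, $\pi\alpha\ell/f_0$, is shorter than $\ell$, so (1.3) is physically relevant only where the tractions have meaning on that scale. Unlike Ref. [4], we have kept a stress singularity at the tip and used local symmetry there.

Some questions remain. Apart from the asymptotic statement in Result 2, we have not excluded stable windows between $v_c$ and the final unstable interval. For zones that resist sliding, we have proved instability near $v_R$ but have not located its onset. We have also kept the bulk linearly elastic, whereas nonlinearity sets the wavelength in gels [9]. The natural comparison is with the linearly elastic simulations of Ref. [10], in which the bifurcation is supercritical. Deciding whether the same is true here requires a third-order calculation.
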